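```latex
\documentclass[12pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fk}{\mathfrak k}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\Rot}{Rot}

\title{A Complete M\"obius-Invariant Riemannian Metric\\
on the Space of Weil--Petersson Knots}
\author{Claude}
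\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\"ohrer, Reiter, and Schumacher constructed complete Riemannian metrics on
embedded curves of class $H^s$, $3/2<s<2$. We treat the critical exponent
$s=3/2$. It belongs to the M\"obius energy, and curves of this class need not be
$C^1$. We show that framed, parametrized knots of critical regularity, taken
modulo M\"obius transformations, form a real-analytic Hilbert manifold. The
underlying curves are exactly the knots of finite M\"obius energy. On this
manifold we define an explicit strong Riemannian metric, which extends the
Weil--Petersson metric of universal Teichm\"uller theory. Bounded sets are weakly
relatively compact, the metric is complete, geodesics exist for all times, and
any two points of a component are joined by a minimizing geodesic. The M\"obius
energy is real analytic on this manifold, and its gradient flow exists for all
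times from every knot of finite energy.

\medskip\noindent
\textbf{MSC-2020 classification:} 58B20; 58D10; 58E10; 57K10; 30F60
\end{abstract}

\section{Introduction}

A knot energy is meant to keep a curve from passing through itself. A complete
Riemannian metric does the same by geometric means. It puts the singular curves
at infinite distance, so that neither geodesics nor gradient lines reach them in
finite time. D\"ohrer, Reiter, and Schumacher \cite{DRS} built such a metric from
the tangent-point energies, on embedded curves of class $H^s$ with $3/2<s<2$.
They proved a version of each of the four statements in the Hopf--Rinow theorem.

Their range stops just short of the best-known knot energy, O'Hara's M\"obius
energy, whose energy space is $H^{3/2}$. This paper treats that case. It requires
a different manifold as well as a different metric.

\subsection{Completeness at the critical exponent}

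The completeness theorems for immersed curves \cite{Bru,BHM}, for immersed
surfaces \cite{BMW}, and for embedded curves \cite{DRS} rest on an embedding of
the model space into $C^1$. This embedding makes the configurations an open
subset of a Hilbert space, and it yields Gr\"onwall bounds for the
parametrization.

For $s=3/2$ there is no such embedding. The tangent can be discontinuous, the
speed can be unbounded, and embedded curves do not form an open subset of
$H^{3/2}$. There is a geometric obstacle, too. A scale-invariant energy stays
bounded while a knotted arc shrinks to a point \cite[Appendix~A]{DRS}, so an
energy bound does not protect the knot type.

Positive results at the critical exponent are known for circle homeomorphisms and
planar curves. The Weil--Petersson class of circle homeomorphisms is a complete
Hilbert manifold \cite{Cui,TT,GR}, and it serves as a shape space for planar
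curves \cite{SM}. See also \cite{BKP} for the $H^{3/2}$-metric on the
diffeomorphisms of the circle. For planar curves, $\log\gamma'\in H^{1/2}$ is a
linear chart \cite{Shen,WM}. Space curves have no such logarithm, because
rotations of $\R^3$ do not commute and $H^{1/2}$ is not an algebra.

\subsection{The M\"obius energy}

It is convenient to send one point of a knot in $\mathbb S^3=\R^3\cup\{\infty\}$
to infinity by a M\"obius transformation. This gives a \emph{long knot}. For an
injective arc length parametrization $\gamma\colon\R\to\R^3$ put
\begin{equation}\label{eq:E}
 E(\gamma)=\iint_{\R^2}\Big(\frac1{|\gamma(y)-\gamma(x)|^2}-\frac1{(y-x)^2}\Big)
 \dd x\dd y .
\end{equation}
By Freedman, He, and Wang \cite[Theorem~2.1]{FHW}, $E+4$ is the M\"obius energy
\cite{OH91} of the closed knot. Blatt \cite{Bl12} identified $H^{3/2}$ as the
energy space. Bishop \cite{Bi} showed that the planar curves of finite energy are
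the Weil--Petersson curves, and extended many of their characterizations to
space. We therefore speak of \emph{Weil--Petersson knots}.

For the $L^2$-gradient flow of the M\"obius energy there are short-time existence,
convergence near local minimizers, and $\varepsilon$-regularity
\cite{He,Bl12b,Bl20}. Reiter and Schumacher \cite{RS} introduced a Sobolev
gradient flow and proved its short-time existence in a space slightly smaller
than the energy space. For the subcritical energies, Sobolev gradient flows exist
for all times and converge \cite{FSSM,DF}. O'Hara \cite{OH20} constructed
M\"obius-invariant metrics of weighted $L^2$ type on smooth knots. We know of no
earlier Hilbert manifold that contains all knots of finite M\"obius energy and on
which this energy is smooth.

\subsection{Definition of the metric}

Let $K=\{rQ: r>0,\ Q\in\SO(3)\}$, and write $r(k)$ for the factor $r$ of $k\in K$.
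The Frobenius norm $|\cdot|$ on the Lie algebra $\fk=\R1\oplus\mathfrak{so}(3)$
induces a bi-invariant distance $d$ on $K$. For a measurable map $f$ from $\R$ to
a metric space put
\[
 [f]^2=\iint_{\R^2}\frac{d(f(x),f(y))^2}{(x-y)^2}\dd x\dd y .
\]
We define
\[
 \cH=\{\eta\colon\R\to\fk:\ [\eta]<\infty\}/\fk,\qquad
 \cL=K\backslash\{A\colon\R\to K:\ [A]<\infty\}.
\]
Thus $\eta$ is taken up to an additive constant, and $A$ up to a constant factor
on the left. We call $A$ a \emph{frame}. Frames are locally integrable
(Lemma~\ref{lem:analytic}), so $A$ determines the curve
\[
 \gamma(x)=\gamma_A(x)=\int_0^xA(z)e_1\dd z .
\]
The other two columns of $A$ frame the normal bundle of $\gamma$. Our manifold is
\[
 \cM=\{A\in\cL:\ \gamma_A\text{ is injective}\}.
\]
Its points are framed knots in $\mathbb S^3$, parametrized by $\R\cup\{\infty\}$,
modulo M\"obius transformations. Indeed, once $\gamma(\infty)=\infty$, only
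similarities remain, and these have been divided out. The velocity of a path of
frames is recorded by $\eta=\dot AA^{-1}\in\cH$.

Let $M(z)=|z|^{-2}(1-2zz^\top/|z|^2)$ be the derivative of the inversion
$z\mapsto z/|z|^2$. With $\Delta=\gamma(y)-\gamma(x)$ define
\begin{equation}\label{eq:Psi}
 C_A(x,y)=A(x)^\top M(\Delta)A(y),\qquad
 c_A(x,y)=\frac{|\gamma'(x)||\gamma'(y)|}{|\Delta|^2},\qquad
 \Psi_A=\frac{C_A}{\sqrt{c_A}} .
\end{equation}
The matrix $C_A$ is $c_A$ times an orthogonal matrix. For the straight line $A=1$
we get $\Psi_1=\operatorname{diag}(-1,1,1)/|x-y|$.

These kernels are M\"obius invariant. To see this, note that
$M(q-p)=-\partial_p\partial_q\log|q-p|$, and that a M\"obius transformation changes
$\log|q-p|$ only by a function of $p$ plus a function of $q$. The metric is
\begin{equation}\label{eq:G}
 G_A(\eta,\eta)=\|\eta\|_G^2=\iint_{\R^2}|\dot\Psi_A(x,y)|^2\dd x\dd y ,
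\end{equation}
where the dot is the variation induced by $\dot A=\eta A$. We write $\varrho_G$ for
its geodesic distance.

The tensor $M$ is familiar from two-point functions in conformal field theory.
The kernel $C_A$ is a matrix version of the infinitesimal cross ratio of Langevin
and O'Hara \cite{LO}. Taking a square root in order to pull back a flat $L^2$-metric
is the idea behind the square-root velocity transform \cite{SKJJ}, which Needham
\cite{Ne} used for framed curves.

\subsection{Main results and outline of the paper}

\begin{theorem}\label{thm:main}
The set $\cM$ is a real-analytic Hilbert manifold with tangent spaces $\cH$, and
$G$ is a strong, real-analytic Riemannian metric on it. Moreover:
\begin{enumerate}
\item[(i)] Every $\varrho_G$-bounded sequence $(A^k)$ has a subsequence such that
$\Psi_{A^k}-\Psi_A\rightharpoonup0$ in $L^2$ for some $A\in\cM$.
\item[(ii)] The space $(\cM,\varrho_G)$ is complete.
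\item[(iii)] Every geodesic extends to all of $\R$.
\item[(iv)] Any two points in the same component are joined by a minimizing
geodesic.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:energy}
Up to translation and parametrization, the curves $\gamma_A$ with $A\in\cM$ are
exactly the long knots of finite M\"obius energy. The energy $E$ is real analytic
on $\cM$, and $\sqrt E$ is Lipschitz continuous with constant $\sqrt2$. For every
initial value, the $G$-gradient flow of $E$ has a unique solution for all
$t\in\R$. It moves the knot by an ambient isotopy.
\end{theorem}

Let $\cB$ be the set of oriented, unparametrized long knots of finite energy
modulo orientation-preserving similarities. Equivalently, these are the oriented
knots with a base point in $\mathbb S^3$, modulo orientation-preserving M\"obius
transformations. Let $\varrho_\cB$ be the infimum of $\varrho_G$ over all frames
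that represent two given shapes.

\begin{theorem}\label{thm:shape}
The function $\varrho_\cB$ is a complete extended metric on $\cB$. It is finite
exactly on pairs of the same oriented knot type. Any two shapes of the same
nontrivial type are joined by a shortest path.
\end{theorem}

In particular, pulling a knot tight takes infinite length, although it may take
only bounded energy. We do not prove that the gradient flow converges as
$t\to\infty$, or that smooth data remain smooth. We claim no manifold structure on
$\cB$, and we leave open whether $\varrho_\cB$ is always attained between unknots.

The proofs have two main ingredients. The first is the manifold structure
(Section~\ref{sec:manifold}). We record a frame by its increments between
neighboring dyadic intervals, each measured in the frame itself. These increments
form a square-summable flat connection on a graph. Since $\ell^2\subset\ell^\infty$,
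nonlinear operations on the increments are analytic, although they are not on
$H^{1/2}$. The second ingredient is a Korn-type inequality for $G$
(Section~\ref{sec:metric}). Inversion at a point of the curve reduces it to Hardy's
inequality, with a constant that depends only on the distortion.
Sections~\ref{sec:complete}, \ref{sec:min}, and~\ref{sec:shape} derive the three
theorems from these two facts.

Describing loops by flat connections on a disk is a classical idea in gauge theory
\cite{Do}, and the $H^{1/2}$-metric on smooth loop groups was studied by Freed
\cite{Fr}. The description of Besov spaces by $\ell^2$-cochains on a hyperbolic
graph is due to Bourdon and Pajot \cite{BP}. We prove the facts that we need.

\section{Preliminaries}

\subsection{Changes of parameter}

An increasing homeomorphism $\varphi$ of $\R$ is \emph{$\kappa$-quasisymmetric} if it
maps adjacent intervals of equal length to intervals whose lengths have ratio at
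most $\kappa$. Inverses and compositions of quasisymmetric maps are quasisymmetric.
For such $\varphi$ and for $f$ with values in a Euclidean space one has \cite{BA,NS}
\begin{equation}\label{eq:qs}
 C(\kappa)^{-1}[f]\le[f\circ\varphi]\le C(\kappa)[f].
\end{equation}
The same holds for $K$-valued maps, because $rQ\mapsto(\log r,Q)$ is bi-Lipschitz.
Bi-invariance of $d$ gives $[AB]\le[A]+[B]$ and $[A^{-1}]=[A]$.

\subsection{The dyadic graph}

Let $V$ be the set of all dyadic intervals $[k2^j,(k+1)2^j)$, $j,k\in\mathbb Z$, and
let $I_0=[0,1)$. Join each interval by an edge to its parent and to its two
neighbors of the same length.

Each edge between neighbors $I,J$ is the bottom of one face. That face is bounded
by this edge, by the edges from $I$ and $J$ to their parents, and by the edge between
the parents if they differ. Placing $I$ at height $|I|$ above its center, we obtain
a cell decomposition of the upper half-plane. In particular, the complex is simply
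connected. We denote its edges by $\mathsf E$, its faces by $\mathsf F$, and its
coboundary operator by $\delta$.

\begin{lemma}\label{lem:hardy}
We have $\|f\|\le3\|\delta f\|$ for all $f\in\ell^2(V)$. The map
$\delta\colon\ell^2(\mathsf E)\to\ell^2(\mathsf F)$ is onto.
\end{lemma}

\begin{proof}
Let $I',I''$ be the left and right child of $I$, and write
\[
 f_I=\tfrac12(f_{I'}+f_{I''})+\tfrac12\big((f_I-f_{I'})+(f_I-f_{I''})\big).
\]
Taking norms gives $\|f\|\le2^{-1/2}\|f\|+2^{-1/2}\|\delta f\|$, which is the first
claim. Only differences between parents and children were used.

Let $F_I$ be the face above the edge from $I$ to its right neighbor. Then
$I\mapsto F_I$ is a bijection, and $F_{I''}$ shares an edge with $F_I$ and with
$F_{I'}$. Applying the same argument to $I\mapsto\phi(F_I)$ gives
$\|\phi\|\le C\|\delta^*\phi\|$ for $\phi\in\ell^2(\mathsf F)$. Hence $\delta$ is onto.
\end{proof}

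A \emph{Whitney box} is a product $I\times J$ of dyadic intervals of equal length
that are not neighbors, but whose parents are neighbors. These boxes partition the
complement of the diagonal in $\R^2$. On such a box, $|I|\le|x-y|\le4|I|$. Here and
below, $nI$ is the concentric interval of length $n|I|$, and $\avg$ is the mean
value. Since $\sum_{I:\,x,y\in3I}|I|^{-2}\le C|x-y|^{-2}$, we have
\begin{equation}\label{eq:boxes}
 \sum_{I\in V}\avg_{3I\times3I}F\le C\iint\frac{F(x,y)}{(x-y)^2}\dd x\dd y
 \qquad\text{for all }F\ge0 .
\end{equation}

\subsection{Boundary values}

Let $\|\cdot\|_{p,I}$ be the $L^p$-norm for the normalized measure on $I$.

\begin{lemma}\label{lem:chains}
Let $0\le\varepsilon\in\ell^2(V)$ and $2\le p<\infty$. For $x\in I$ let $S_I^m(x)$ be
the sum of $\varepsilon_J$ over all dyadic $J\ni x$ with $|J|\le2^{-m}|I|$, and put
$S_I=S_I^0$. Then
\[
 \sum_I\|S_I\|_{p,I}^2\le C_p\|\varepsilon\|^2,\qquad
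 \|S_I^m\|_{p,I}\le C_p2^{-m/p}\|\varepsilon\|,\qquad
 \|e^{S_I}\|_{p,I}\le C(p,\|\varepsilon\|).
\]
\end{lemma}

\begin{proof}
Let $\varepsilon_{I,k}$ be the $\ell^2$-norm of $\varepsilon$ on the descendants of $I$
in generation $k$. This generation contributes to $S_I$ a function of norm at most
$2^{-k/p}\varepsilon_{I,k}$. Since $\sum_I\varepsilon_{I,k}^2=\|\varepsilon\|^2$ for each
$k$, Minkowski's inequality gives the first two bounds.

We also have $\sum_k\varepsilon_{I,k}^2\le\|\varepsilon\|^2$ for each $I$. So the
Cauchy--Schwarz inequality gives $\|S_I\|_{q,I}\le C\sqrt q\,\|\varepsilon\|$ for all
$q\ge2$. Expanding the exponential series gives the third bound.
\end{proof}

Let $X$ be a complete separable metric space. We say that $g\colon V\to X$ has
\emph{finite energy} if $\|\delta g\|^2:=\sum_{IJ\in\mathsf E}d(g_I,g_J)^2$ is finite.

\begin{lemma}\label{lem:trace}
\begin{enumerate}
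\item[(a)] If $g$ has finite energy, then $g_I$ has a limit $f(x)$ as $I$ shrinks to
$x$, for almost every $x$. This \emph{boundary value} satisfies
$[f]^2+\sum_I\avg_Id(g_I,f)^2\le C\|\delta g\|^2$.
\item[(b)] Every $f$ with $[f]<\infty$ is the boundary value of some $g$ with
$\|\delta g\|\le C[f]$. If $X$ is Euclidean, one can take $g_I=\avg_If$.
\item[(c)] Two families $g,g'$ of finite energy have the same boundary value if and
only if $\sum_Id(g_I,g_I')^2<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon_I$ be the sum of the distances along the edges at $I$. By
Lemma~\ref{lem:chains}, $S_I$ is finite almost everywhere. So the limit exists, and
$d(g_I,f)\le S_I$ on $I$. On a Whitney box we have
$d(f(x),f(y))\le S_I(x)+d(g_I,g_J)+S_J(y)$. Summing over the boxes proves (a).

Since $\sum_{I\ni x}|I|^{-1}=\infty$, we have
\begin{equation}\label{eq:unique}
 \sum_I\avg_Id(f,f')^2<\infty\quad\Longrightarrow\quad f=f'\text{ almost everywhere}.
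\end{equation}
Together with (a) and the triangle inequality, this proves (c).

For (b), choose $g_I$ such that $\avg_Id(g_I,f)^2$ is at most the mean of
$d(f(x),f(y))^2$ over $I\times I$. Then \eqref{eq:boxes} gives
$\sum_I\avg_Id(g_I,f)^2+\|\delta g\|^2\le C[f]^2$. By (a) and \eqref{eq:unique}, the
boundary value of $g$ is $f$.
\end{proof}

\section{The manifold of frames}\label{sec:manifold}

\subsection{Flat connections}

Let $\cA$ be the set of families $a=(a_{IJ})$ in $K$, indexed by oriented edges, with
$a_{JI}=a_{IJ}^{-1}$ and $\sum d(a_{IJ},1)^2<\infty$. It is complete for the distance
\[
 \rho(a,a')=\Big(\sum_{IJ\in\mathsf E}d(a_{IJ},a'_{IJ})^2\Big)^{1/2}.
\]
The componentwise exponential map provides charts. They make $\cA$ an analytic
submanifold of the affine Hilbert space of matrix families with $a-1\in\ell^2$. On
$\rho$-bounded sets, $\rho$ is comparable to the distance of that space.

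In the same way, $\cG=\{u\colon V\to K:\ \sum d(u_I,1)^2<\infty\}$ is an analytic
Hilbert--Lie group with a complete bi-invariant distance $\rho$. It acts analytically
and isometrically on $\cA$ by $(a\cdot u)_{IJ}=u_I^{-1}a_{IJ}u_J$.

Let $\cZ\subset\cA$ be the closed set of those $a$ whose product around every face
is $1$. By simple connectivity, $a\in\cZ$ means that $a_{IJ}=g_I^{-1}g_J$ for some
$g\colon V\to K$ of finite energy. We normalize $g$ by $g_{I_0}=1$ and associate with
$a$ the boundary value $A$ of $g$. By Lemma~\ref{lem:trace}, this induces a bijection
\[
 \cZ/\cG\longrightarrow\cL .
\]
We call $a$ a \emph{lift} of $A$.

\begin{proposition}\label{prop:manifold}
The set $\cZ$ is an analytic submanifold of $\cA$. The quotient $\cL=\cZ/\cG$ is an
analytic Hilbert manifold, and $\cZ\to\cL$ is a submersion. Its tangent spaces are
isomorphic to $\cH$, and the quotient norm is comparable to $[\,\cdot\,]$ with universal
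constants.
\end{proposition}

\begin{proof}
Write a tangent vector of $\cA$ at $a\in\cZ$ as $\dot a_{IJ}=g_I^{-1}\beta_{IJ}g_J$,
with $\beta\in\ell^2(\mathsf E;\fk)$. Its norm is $\|\beta\|$. The products around the
faces define an analytic map from $\cA$ to the square-summable families in
$K^{\mathsf F}$. Its derivative at $a$ sends $\beta$ to $\delta\beta$, conjugated on each
face by one of the $g_I$. Conjugation is an isometry of $\fk$, so this derivative is
onto by Lemma~\ref{lem:hardy}.

Hence $\cZ$ is a submanifold. Its tangent vectors are $\beta=\delta\eta$, where
$\eta\colon V\to\fk$ has finite energy. They correspond to $\dot g_I=\eta_Ig_I$.
The tangent vectors of the $\cG$-orbit are those with $\eta\in\ell^2(V;\fk)$. By
Lemma~\ref{lem:hardy}, the orbit maps are immersions.

Bi-invariance gives
\[
 |d(u_I,1)-d(u_J,1)|\le d(u_Ia_{IJ},a_{IJ}u_J)=d(a_{IJ},(a\cdot u)_{IJ}).
\]
Applying Lemma~\ref{lem:hardy} to $I\mapsto d(u_I,1)$, we obtain
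$\rho(u,1)\le3\rho(a,a\cdot u)$. So the action is free. Suppose that $a^k\to a$ and
that $a^k\cdot u^k$ converges. Then $a\cdot u^k$ converges, and
$\rho(u^k,u^l)\le3\rho(a\cdot u^k,a\cdot u^l)$ shows that $u^k$ converges. So the
action is proper.

The quotient by a free, proper, analytic action whose orbit maps are immersions is
an analytic manifold, and the projection is a submersion
\cite[Ch.~III, \S1.5, Prop.~10]{Bou}. The last assertion is Lemma~\ref{lem:trace}
with $X=\fk$. The isomorphism sends $(\eta_I)$ to its boundary value $\eta$.
\end{proof}

\subsection{Frames and paths}

For $a\in\cZ$ let $R_I=g_I^{-1}A$, restricted to $7I$. This is the frame as seen from
the interval $I$.

\begin{lemma}\label{lem:analytic}
Let $2\le p<\infty$. The map $a\mapsto(R_I-1)_{I\in V}$ is analytic from $\cZ$ to the
$\ell^2$-sum of the normalized spaces $L^p(7I)$. The frame $A\in L^p_{\rm loc}$ depends
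analytically on $a$, and its derivative in the direction $(\eta_I)$ with
$\eta_{I_0}=0$ is $\eta A$.

If $a^k\in\cZ$ is $\rho$-bounded and converges to $a$ on every edge, then $a\in\cZ$
and $A^k\to A$ in $L^p_{\rm loc}$.
\end{lemma}

\begin{proof}
Let $x\in J\subset7I$ with $|J|=|I|$. Then $R_I(x)$ is the product of the $a_e$ along
the path that runs from $I$ to $J$ in at most three steps and then descends to $x$.

Form the same product with $a_e=1+b_e$, where $b$ is an arbitrary square-summable
family of complex matrices on the oriented edges. Let $\varepsilon_J$ be the sum of
$|b_e|$ over the edges within graph distance $4$ of $J$. Then
\[
 |R_I(x)-1|\le e^{S_J(x)}-1\le S_J(x)e^{S_J(x)} .
\]
Stopping the product after $m\ge1$ generations causes an error of at most
$CS^m_Je^{S_J}$.

By Lemma~\ref{lem:chains} and H\"older's inequality, $b\mapsto(R_I-1)_I$ is therefore
bounded on bounded sets. Moreover, each component is a limit of polynomials in $b$,
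uniformly on bounded sets. A locally bounded map into an $\ell^2$-sum is holomorphic
if its components are. This proves the first claim.

We have $A=g_IR_I$ on $I$, and $g_I$ is a finite product of edge variables. The
truncated products are the step functions $x\mapsto g_{J(x)}$, where $J(x)\ni x$ has
a given length. Their derivatives are $x\mapsto\eta_{J(x)}g_{J(x)}$. Derivatives pass
to locally uniform holomorphic limits, so the derivative of $A$ is $\eta A$.

In the last claim, $a\in\cZ$ by Fatou's lemma. The truncated products converge, and
the truncation errors are small uniformly in $k$.
\end{proof}

From now on, a \emph{path} is a curve of class $H^1$ on $[0,1]$.

\begin{lemma}\label{lem:paths}
The paths in $\cL$ are exactly the pointwise solutions of $\dot A=\eta A$ with
$A(0)\in\cL$, $\eta\in L^2([0,1];L^2_{\rm loc})$, and $\int_0^1[\eta]^2\dd t<\infty$.
Each path has a lift to $\cZ$, starting at any given lift of $A(0)$, with
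$\|\dot a\|\le C[\eta]$.
\end{lemma}

\begin{proof}
A path in $\cL$ has a lift, because $\cZ\to\cL$ has local sections and any two lifts
of a point differ by an element of $\cG$. By Lemma~\ref{lem:analytic} and Fubini's
theorem, it solves such an equation for almost every $x$.

Conversely, let $\eta$ be given. Put $\eta_I=\avg_I\eta$ and solve
$\dot g_I=\eta_Ig_I$ for each $I$. Then $\dot a_{IJ}=g_I^{-1}(\eta_J-\eta_I)g_J$, so
$\|\dot a\|\le C[\eta]$ by Lemma~\ref{lem:trace}. Thus $a$ is a path in $\cZ$. The
boundary value of $g$ solves $\dot A=\eta A$, and this linear equation has a unique
solution for almost every $x$.
\end{proof}

\subsection{Analyticity of the kernel}

\begin{theorem}\label{thm:analytic}
The set $\cM$ is open in $\cL$. For $A\in\cM$ we have $|\gamma_A(x)|\to\infty$ as
$|x|\to\infty$. The maps
\[
 A\mapsto\Psi_A-\Psi_1\qquad\text{and}\qquad A\mapsto\sqrt{c_A}-|x-y|^{-1}
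\]
are analytic from $\cM$ to $L^2(\R^2)$.
\end{theorem}

\begin{proof}
It suffices to work on $\cZ$. On the closure of a Whitney box $I\times J$ we have
\[
 \Delta=|I|\,g_ID,\qquad D(x,y)=\frac1{|I|}\int_x^yR_I(z)e_1\dd z .
\]
For the straight line, $D$ equals $D_1=(y-x)e_1/|I|$, and $1\le|D_1|\le4$. By
Lemma~\ref{lem:analytic}, $D-D_1$ depends analytically on $a$, with values in the
$\ell^2$-sum of the spaces of continuous functions on the closed boxes.

In particular, $|D|\ge1/2$ on all but finitely many boxes. So $\gamma$ is injective if
and only if $|D|$ has a positive lower bound over all boxes. This is an open
condition. Along the ancestors $I$ of $I_0$, the ratios of consecutive factors $r(g_I)$
tend to $1$. Hence $|I|\,r(g_I)\to\infty$, and $|\gamma(x)|\to\infty$.

We have $k^\top M(kz)k=M(z)$ for $k\in K$. Therefore, on the box,
\[
 \Psi_A(x,y)=\frac1{|I|}\,U_I(x)^\top N(D(x,y))\,U_I(y),
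 \qquad U_I=\frac{R_I}{\sqrt{r(R_I)}},\quad N(z)=|z|M(z).
\]
The map $k\mapsto k/\sqrt{r(k)}$ is an analytic homomorphism of $K$. So $U_I$ is the
relative frame of the flat connection $a_e/\sqrt{r(a_e)}$, and
Lemma~\ref{lem:analytic} applies to $U_I-1$.

The values of $D$ and $D_1$ lie in a compact subset of $\R^3\setminus\{0\}$, and $N$
extends holomorphically to a neighborhood of this set. Hence $N(D)-N(D_1)$ is locally
bounded and holomorphic with values in the $\ell^2$-sum of the spaces of continuous
functions.

Expand $|I|(\Psi_A-\Psi_1)$ in the three differences $U_I(x)-1$, $U_I(y)-1$, and
$N(D)-N(D_1)$. Each term is a bounded multilinear expression in them, with values in
the $\ell^2$-sum of the normalized spaces $L^2(I\times J)$. Division by $|I|$ identifies
this sum with $L^2(\R^2)$. The same argument applies to
$|I|\sqrt{c_A}=\sqrt{r(R_I(x))}\sqrt{r(R_I(y))}/|D|$.
\end{proof}

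\section{The metric}\label{sec:metric}

By Theorem~\ref{thm:analytic}, $G$ is an analytic field of bounded, nonnegative
bilinear forms on $\cM$. It is the pullback of the inner product of $L^2$. Hence the
function
\[
 w(A)=\|\Psi_A-\Psi_1\|_{L^2}
\]
is $1$-Lipschitz with respect to $\varrho_G$. We show that $w$ controls everything
else.

\subsection{Distortion bounds}

Let $s(x)=\int_0^x|\gamma'|$ be the arc length function.

\begin{lemma}\label{lem:distortion}
For every $w_0$ there is a $\kappa$ with the following property. If $A\in\cM$ and
$w(A)\le w_0$, then $s$ is $\kappa$-quasisymmetric, and
\begin{equation}\label{eq:chordarc}
 |s(y)-s(x)|\le\kappa\,|\gamma(y)-\gamma(x)|\qquad\text{for all }x,y\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Put $\psi=\Psi_Ae_1$ and $\psi_1=\Psi_1e_1$. Then $|\psi|^2=c_A$, and the first
component of $|\psi|\psi$ is $(C_A)_{11}=-\partial_x\partial_y\log|\Delta|$. Moreover,
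\[
 \big||\psi|\psi-|\psi_1|\psi_1\big|\le|\psi-\psi_1|^2+2|\psi_1||\psi-\psi_1| .
\]
Let $x_1<x_2<x_3$ and integrate over $[x_1,x_2]\times[x_3,\infty)$. The integral of
$|\psi_1|^2$ is $\lambda=\log\frac{x_3-x_1}{x_3-x_2}$. Since $|\gamma|\to\infty$, we obtain
\begin{equation}\label{eq:cross}
 \Big|\log\frac{|\gamma(x_3)-\gamma(x_1)|}{|\gamma(x_3)-\gamma(x_2)|}-\lambda\Big|
 \le w_0^2+2w_0\sqrt\lambda .
\end{equation}
The same holds for $x_1>x_2>x_3$.

Call the distance between the images of the end points of an interval its
\emph{chord}. Since $\lambda-2w_0\sqrt\lambda\ge-w_0^2$, inequality \eqref{eq:cross} shows
that the image of any interval has diameter at most $2e^{2w_0^2}$ times its chord.
With $\lambda=\log2$, it shows that an interval and its two halves have comparable
chords. So adjacent intervals of equal length have comparable chords.

Now let $I_1,I_2,I_3$ be consecutive intervals of equal length. Let $\ell_j$ be the
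length of $\gamma(I_j)$, and let $L$ be the diameter of the union of the three images.
Then
\[
 \frac{\ell_1\ell_3}{L^2}\le\iint_{I_1\times I_3}c_A\le2\log\tfrac43+2w_0^2 .
\]
All three chords are comparable to $L$, so $\ell_3\ge L/C$. Hence $\ell_1\le CL$, which
proves \eqref{eq:chordarc}. It follows that adjacent intervals of equal length have
images of comparable length.
\end{proof}

\subsection{The metric is strong}

We first compute $G$. For a variation $\dot A=\eta A$ put
\[
 u(x,y)=\int_x^y(\eta(z)-\eta(x))\gamma'(z)\dd z=\dot\Delta-\eta(x)\Delta .
\]
Differentiating $k^\top M(k\Delta)k=M(\Delta)$ at $k=1$ in the direction $\eta(x)$ gives
$\eta(x)^\top M+DM[\eta(x)\Delta]+M\eta(x)=0$. Here $M$ and $DM$ are evaluated at
$\Delta$. Therefore
\[
 \dot C_A=A(x)^\top M\,\Theta\,A(y),\qquad
 \Theta=\eta(y)-\eta(x)+M^{-1}DM[u].
\]
Treating the parts of $u$ parallel and normal to $\Delta$ separately, one finds
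\begin{equation}\label{eq:Theta}
 \Theta=\eta(y)-\eta(x)
 -2\,\frac{\langle\Delta,u\rangle1+u\Delta^\top-\Delta u^\top}{|\Delta|^2}\ \in\fk .
\end{equation}
Write $\Theta=\sigma1+\omega$ with $\omega$ skew. Then $\dot c_A=\sigma c_A$ and
$\dot\Psi_A=\Psi_AA(y)^{-1}(\frac\sigma2 1+\omega)A(y)$. Thus
\begin{equation}\label{eq:Gexplicit}
 \|\eta\|_G^2=\iint\Big(\tfrac34\sigma^2+|\omega|^2\Big)
 \frac{\dd s(x)\dd s(y)}{|\gamma(y)-\gamma(x)|^2}
 \ge\frac14\iint|\Theta|^2\,\frac{\dd s(x)\dd s(y)}{(s(y)-s(x))^2}.
\end{equation}

\begin{theorem}[Korn inequality]\label{thm:korn}
Let $A\in\cM$ with $w(A)\le w_0$, and let $\kappa$ be as in
Lemma~\ref{lem:distortion}. Then for all $\eta\in\cH$,
\[
 [\eta\circ s^{-1}]\le2(1+8\kappa^2)\|\eta\|_G
 \qquad\text{and}\qquad[\eta]\le C(w_0)\|\eta\|_G .
\]
In particular, $G$ is a strong Riemannian metric.
\end{theorem}

\begin{proof}
By \eqref{eq:qs}, $[\eta\circ s^{-1}]$ is finite, and the second inequality follows
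from the first. Fix $x$, consider $y>x$, and use $t=s(y)-s(x)$ as the variable. Then
$t/\kappa\le|\Delta|\le t$.

For almost every $x$ we have $\int_0^\infty|\eta(y)-\eta(x)|^2t^{-2}\dd t<\infty$. For
such $x$, the Cauchy--Schwarz inequality gives $|u|=O(t^{3/2})$. So $Mu\to0$ as
$t\to\infty$.

The vector $Mu$ is the velocity of the curve inverted at $\gamma(x)$. The second
derivative of the inversion is symmetric, so $DM[\gamma']u=DM[u]\gamma'$. Hence
\[
 \partial_y(Mu)=DM[u]\gamma'(y)+M(\eta(y)-\eta(x))\gamma'(y)=M\Theta\gamma'(y).
\]
Integrating from $y$ to infinity yields
\[
 \frac{|u|}{|\Delta|^2}=|Mu|\le\kappa^2\int_t^\infty\frac{|\Theta|}{\tau^2}\dd\tau .
\]
The last term in \eqref{eq:Theta} has norm at most $4|u|/|\Delta|$. Therefore
\[
 \frac{|\eta(y)-\eta(x)|}t\le\frac{|\Theta|}t
 +4\kappa^2\int_t^\infty\frac{|\Theta|}{\tau^2}\dd\tau .
\]
Hardy's inequality $\|\int_t^\infty f\|_{L^2(0,\infty)}\le2\|tf\|_{L^2(0,\infty)}$ now gives
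\[
 \int_0^\infty\frac{|\eta(y)-\eta(x)|^2}{t^2}\dd t
 \le(1+8\kappa^2)^2\int_0^\infty\frac{|\Theta|^2}{t^2}\dd t .
\]
The same holds for $y<x$. Integrate with respect to $\mathrm ds(x)$ and use
\eqref{eq:Gexplicit}.
\end{proof}

Together with Lemma~\ref{lem:paths} and the Lipschitz continuity of $w$, this has the
following consequence.

\begin{corollary}\label{cor:lift}
For each $\varrho_G$-bounded subset of $\cM$ there is a $C$ such that every path in
this set has a lift with $\|\dot a\|\le C\|\eta\|_G$. The lift of the initial point
can be prescribed.
\end{corollary}

\subsection{Invariance}

Let $\Rot(\theta)$ be the rotation by the angle $\theta$ about $e_1$. Consider the maps
\begin{equation}\label{eq:action}
 A\mapsto(A\circ\varphi)\,h,\qquad h=\varphi'\,\Rot(\theta).
\end{equation}
Here $\varphi$ is quasisymmetric and locally absolutely continuous with $\varphi'>0$
almost everywhere, and $\theta$ is a function such that $[h]<\infty$. Such a map
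reparametrizes the curve by $\varphi$ and turns its normal frame by $\theta$.

\begin{proposition}\label{prop:invariance}
The maps \eqref{eq:action} form a group of isometries of $(\cM,\varrho_G)$. Two frames
represent the same shape in $\cB$ if and only if they lie in the same orbit.
\end{proposition}

\begin{proof}
By \eqref{eq:qs}, these maps form a group of bijections of $\cM$. They replace the
velocity $\eta$ by $\eta\circ\varphi$, so they preserve paths by Lemma~\ref{lem:paths}.
They replace $\Psi(x,y)$ by
\[
 \sqrt{\varphi'(x)\varphi'(y)}\,\Rot(\theta(x))^\top\,
 \Psi(\varphi(x),\varphi(y))\,\Rot(\theta(y)),
\]
which leaves \eqref{eq:G} unchanged.

Suppose that $A$ and $\tilde A$ represent the same shape. After applying a similarity,
$\tilde\gamma=\gamma\circ\varphi$ with $\varphi=s^{-1}\circ(\tilde s+\mathrm{const})$. By
Lemma~\ref{lem:distortion}, $\varphi$ is quasisymmetric. It is locally absolutely
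continuous with positive derivative, because $s'$ and $\tilde s'$ are positive almost
everywhere. Finally, $h=(A\circ\varphi)^{-1}\tilde A$ satisfies $he_1=\varphi'e_1$ and
$[h]<\infty$. The converse is clear.
\end{proof}

\begin{remark}
The frames $A=\varphi'1$ with $[\log\varphi']<\infty$ describe the Weil--Petersson
homeomorphisms of the line; compare \cite{Shen,WM}. At $A=1$, formula
\eqref{eq:Gexplicit} restricted to scalar $\eta$ is invariant under translations and
dilations. So it is a multiple of $[\eta]^2$. By Proposition~\ref{prop:invariance}, $G$
therefore restricts to a multiple of the Weil--Petersson metric on these frames.
\end{remark}

\subsection{The M\"obius energy}

For an arc length parametrization with unit tangent $T$ and for $x<y$, we have
\begin{equation}\label{eq:chord}
 (y-x)^2-|\Delta|^2=\frac12\iint_{[x,y]^2}|T(z)-T(z')|^2\dd z\dd z' .
\end{equation}

The next proposition starts from the cosine formula of Doyle and Schramm; see
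\cite{KS}. We verify that formula at the present regularity.

\begin{proposition}\label{prop:energy}
For $A\in\cM$ and $\psi=\Psi_Ae_1$ we have
$E(\gamma_A)=\frac12\big\|\psi+|\psi|e_1\big\|_{L^2}^2$. The function $E$ is finite and
analytic on $\cM$, and $\sqrt E$ is $\sqrt2$-Lipschitz.
\end{proposition}

\begin{proof}
The right-hand side equals $\iint(c_A+(C_A)_{11})$, which does not depend on the
parametrization. So assume that $\gamma$ is parametrized by arc length. Then
$[T]<\infty$ by \eqref{eq:qs}. Fix $x$ and put
\[
 F(y)=\frac1{y-x}-\frac{\langle T(x),\Delta\rangle}{|\Delta|^2}.
\]
The integrand $c_A+(C_A)_{11}$ and the integrand of \eqref{eq:E} are nonnegative, and
their difference is $-F'(y)$. By \eqref{eq:chordarc}, $F$ vanishes at $\pm\infty$.

Let $t=y-x>0$ and $m=\Delta-tT(x)$. Then $F=\langle\Delta,m\rangle/(t|\Delta|^2)$ and
\[
 \langle\Delta,m\rangle=|m|^2-\frac t2\int_x^y|T-T(x)|^2 ,
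 \qquad|m|^2\le t\int_x^y|T-T(x)|^2 .
\]
Hence $|F(y)|\le\kappa^2\int_x^y|T(z)-T(x)|^2(z-x)^{-2}\dd z$. For almost every $x$, this
tends to $0$ as $y\searrow x$. The case $y<x$ is symmetric. So the two integrals over
$y$ agree, and the formula follows.

Now $Z=\psi+|\psi|e_1$ equals $(\Psi_A-\Psi_1)e_1+(\sqrt{c_A}-|x-y|^{-1})e_1$. By
Theorem~\ref{thm:analytic}, it depends analytically on $A$ in $L^2$. Finally,
$|\dot Z|\le2|\dot\Psi_A|$ gives the Lipschitz bound.
\end{proof}

The construction of the frame in the next proof is a discrete version of H\'elein's
Coulomb frames \cite{Hel}.

\begin{proposition}\label{prop:frames}
Let $\gamma$ be a long knot parametrized by arc length, with $\gamma(0)=0$ and
$E(\gamma)<\infty$. Then $\gamma=\gamma_A$ for some $A\in\cM$.
\end{proposition}

\begin{proof}
The integrand of \eqref{eq:E} is at least $((y-x)^2-|\Delta|^2)/(y-x)^4$. So
\eqref{eq:chord} and Fubini's theorem give $[T]^2\le6E(\gamma)$. By
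Lemma~\ref{lem:trace}, $T$ is the boundary value of a family of unit vectors $T_I$ of
finite energy.

Choose any $q_I\in\SO(3)$ with $q_Ie_1=T_I$. Then $q_I^{-1}q_J$ is within distance
$C|T_I-T_J|$ of some $\Rot(\theta_{IJ})$, where $\theta_{JI}=-\theta_{IJ}$. The product of
the $q_I^{-1}q_J$ around each face is $1$. So $\delta\theta$ is congruent modulo $2\pi$
to an element of $\ell^2(\mathsf F)$. By Lemma~\ref{lem:hardy}, this element is $\delta b$
for some $b\in\ell^2(\mathsf E)$.

By simple connectivity, $\theta_{IJ}-b_{IJ}\equiv\phi_J-\phi_I$ modulo $2\pi$ for some
function $\phi$ on $V$. Put $g_I=q_I\Rot(-\phi_I)$. Then $g_I^{-1}g_J$ is within distance
$C|T_I-T_J|$ of $\Rot(b_{IJ})$. So $g$ has finite energy, and its boundary value $A$
satisfies $Ae_1=T$.
\end{proof}

\section{Completeness properties}\label{sec:complete}

\subsection{Weak compactness}

\begin{lemma}\label{lem:limit}
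Let $a^k\in\cZ$ be $\rho$-bounded and converge to $a$ on every edge. Suppose that
$A^k\in\cM$ and that $w(A^k)$ is bounded. Then $A\in\cM$, and
$\Psi_{A^k}-\Psi_A\rightharpoonup0$ in $L^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:analytic}, $A^k\to A$ in $L^1_{\rm loc}$. So the curves and their arc
length functions converge locally uniformly. Inequality \eqref{eq:chordarc} holds with
a uniform $\kappa$ and passes to the limit. The arc length function of $\gamma_A$ is
strictly increasing, so $\gamma_A$ is injective.

Every subsequence has a further subsequence along which $A^k\to A$, and hence
$\Psi_{A^k}\to\Psi_A$, almost everywhere. The differences are bounded in $L^2$, so they
tend to zero weakly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Corollary~\ref{cor:lift}, a $\varrho_G$-bounded sequence has $\rho$-bounded lifts. A
subsequence of these converges on every edge, and Lemma~\ref{lem:limit} applies.
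\end{proof}

\subsection{Metric and geodesic completeness}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Let $(A^k)$ be a Cauchy sequence. After passing to a subsequence, consecutive terms are
joined by paths of length at most $2^{-k}$. These paths lie in a bounded set. Lifting
them one after another by Corollary~\ref{cor:lift}, we obtain lifts with
$\rho(a^k,a^{k+1})\le C2^{-k}$.

So $a^k$ converges in $\cZ$, and the limit represents some $A\in\cM$ by
Lemma~\ref{lem:limit}. The distance of a strong metric induces the manifold topology
\cite[VII, Prop.~6.1]{La}. Hence $\varrho_G(A^k,A)\to0$, which proves (ii).

A metrically complete manifold with a smooth strong metric is geodesically complete
\cite[VIII, Prop.~6.5]{La}. This proves (iii).
\end{proof}

\subsection{The gradient flow}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
The first two sentences of the theorem are Propositions~\ref{prop:energy}
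and~\ref{prop:frames}. Since $G$ is strong and analytic, $\nabla E$ is an analytic
vector field on $\cM$. So $\dot A=-\nabla E(A)$ has unique local solutions.

The Lipschitz bound gives $\|\nabla E\|_G^2\le8E$. Hence $E(A(t))\le e^{8|t|}E(A(0))$, and
a solution has finite length on every bounded time interval. By completeness, it
converges at each finite end of its interval of existence, and can be continued. The
last statement follows from Lemma~\ref{lem:isotopy} below.
\end{proof}

\section{Minimizing geodesics}\label{sec:min}

We use the direct method, as in \cite{Bru,DRS}. Here lower semicontinuity is
immediate, because the energy of a path is
\[
 \mathcal E(A)=\int_0^1\|\eta\|_G^2\dd t=\int_0^1\|\partial_t\Psi_{A(t)}\|_{L^2}^2\dd t .
\]

\begin{proposition}\label{prop:direct}
Let $A^k$ be paths in $\cM$ with a common initial point and bounded energy. Then there
are a subsequence and a path $A$ in $\cM$ with the same initial point such that
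$\mathcal E(A)\le\liminf\mathcal E(A^k)$. For suitable representatives, $A^k(t)\to A(t)$ in
$L^1_{\rm loc}$ for every $t$.
\end{proposition}

\begin{proof}
Pass to a subsequence along which the energies tend to their limit inferior. The paths
lie in a bounded set. By Corollary~\ref{cor:lift}, they have lifts $a^k$ with a common
initial point and with $\int_0^1\|\dot a^k\|^2\dd t\le C$.

So the $a^k(t)$ are $\rho$-bounded, and $a^k-1$ is bounded in $H^1([0,1];\ell^2)$. Pass to
a weakly convergent subsequence with limit $a-1$. For every $t$, the families $a^k(t)$
converge to $a(t)$ on every edge. By Lemmas~\ref{lem:analytic} and~\ref{lem:limit},
$a(t)\in\cZ$ represents a frame $A(t)\in\cM$, and $A^k(t)\to A(t)$ in $L^1_{\rm loc}$.

Thus $a$ is an $H^1$-curve in the ambient Hilbert space with values in the submanifold
$\cZ$. So $A$ is a path in $\cM$. The curves $t\mapsto\Psi_{A^k(t)}-\Psi_1$ are bounded in
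$H^1([0,1];L^2)$, and they converge weakly to $\Psi_{A(t)}-\Psi_1$ for every $t$. Hence
they converge weakly in $H^1([0,1];L^2)$, and the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Apply Proposition~\ref{prop:direct} to an energy-minimizing sequence of paths from $A_0$
to $A_1$. The frames $A^k(1)$ are constant left multiples of $A_1$, and so is their
limit. The limit path therefore has the right end points and minimal energy. Such a
path is a geodesic of length $\varrho_G(A_0,A_1)$.
\end{proof}

\section{Shape space}\label{sec:shape}

By Proposition~\ref{prop:invariance}, $\cB$ is the quotient of $\cM$ by a group of
isometries. So $\varrho_\cB$ satisfies the triangle inequality, and in its definition we
may fix the representative of one of the two shapes.

\subsection{Knot types}

\begin{lemma}\label{lem:isotopy}
Along a $C^1$-path in $\cM$, the knots $\gamma_{A(t)}(\R)\cup\{\infty\}$ move by an ambient
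isotopy of $\mathbb S^3$.
\end{lemma}

\begin{proof}
We may assume that the path has a $C^1$-lift. Let $\gamma_t=\gamma_{A(t)}$ and
$v_t=\partial_t\gamma_t$, so that $v_t(0)=0$ and $v_t'=\eta_t\gamma_t'$. All constants below
are independent of $t$.

By Theorem~\ref{thm:korn}, $\eta_t$ has bounded seminorm as a function of arc length, and
hence bounded mean oscillation. By Lemma~\ref{lem:analytic}, the mean of $|\eta_t|$ over
the arc $\gamma_t(I_0)$ is bounded, and the length of this arc is bounded above and below.

Compare the means over a chain of arcs whose lengths double, and use
\eqref{eq:chordarc}. This shows that $v_t$, as a function on
$\gamma_t(\R)\cap B_{2^k}(0)$ with $k\ge1$, has the concave modulus of continuity
\[
 \tau\mapsto C\tau\big(k+\log(2^{k+2}/\tau)\big),\qquad0<\tau\le2^{k+1}.
\]
Extend its components to $B_{2^k}(0)$ by McShane's formula. Glue the extensions with a
partition of unity subordinate to dyadic shells.

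The resulting vector field $X_t$ on $\R^3$ is measurable in $t$ and locally
log-Lipschitz, and $|X_t(p)|\le C(1+|p|)\log(2+|p|)$. By Osgood's criterion, it generates
a flow of homeomorphisms of $\R^3$, which extends to $\mathbb S^3$. Each
$t\mapsto\gamma_t(x)$ is an integral curve.
\end{proof}

\begin{lemma}\label{lem:dense}
Frames that are smooth on the circle $\R\cup\{\infty\}$ are dense in $\cM$. Shapes of
the same oriented knot type have finite distance.
\end{lemma}

\begin{proof}
Let $A,\tilde A\in\cL$. Put $P(x,y)=A(x)^{-1}A(y)$ and define $\tilde P$ likewise. Choose
points $x_I\in I$ independently and uniformly at random, and let $g_I=A(x_I)$ and
$\tilde g_I=\tilde A(x_I)$. By \eqref{eq:boxes} and \eqref{eq:unique}, these almost surely
define lifts $a,\tilde a$ of $A,\tilde A$. By \eqref{eq:boxes} again, the expectation of
$\rho(a,\tilde a)^2$ is at most
\begin{equation}\label{eq:sample}
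 C\iint\frac{d(P(x,y),\tilde P(x,y))^2}{(x-y)^2}\dd x\dd y .
\end{equation}

Under the Cayley transform, $[\,\cdot\,]$ is the $H^{1/2}$-seminorm on the circle. Smooth
maps are dense in $H^{1/2}(\mathbb S^1;\R\times\SO(3))$ by \cite{BN}. So there are smooth
$\tilde A$ that converge to $A$ in $H^{1/2}$ and almost everywhere. We have
$d(P,\tilde P)\le d(A(x),A(y))+d(\tilde A(x),\tilde A(y))$. So \eqref{eq:sample} tends to $0$
by the generalized dominated convergence theorem. This proves the density.

Now let $A\in\cM$ be smooth on the circle. By \eqref{eq:chordarc}, $\gamma_A$ is
bi-LThe paper continues from the interrupted sentence in the proof of Lemma~\ref{lem:dense}:

ipschitz, so every uniformly close frame has an injective curve. If $\tilde A$ is smooth
and uniformly close to $A$, then $t\mapsto\exp(t\log(\tilde AA^{-1}))A$ is a path in $\cM$
by Lemma~\ref{lem:paths}.

By one such change, and a constant left factor, we make $A=1$ near $\infty$. By a second
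change, of size $O(1/R)$ on $[R,2R]$ for large $R$, we achieve $\int_\R(Ae_1-e_1)=0$. So
every component of $\cM$ contains a smooth frame that equals $1$ outside a compact set
and whose curve agrees there with a single straight line.

Two such smooth long knots of the same oriented type are joined by a smooth isotopy with
compact support, up to translation. Transporting the frame along this isotopy gives a
path in $\cM$, by Lemma~\ref{lem:paths}. The claim follows from Lemma~\ref{lem:isotopy}
and the triangle inequality.
\end{proof}

\subsection{The quotient metric}

\begin{lemma}\label{lem:orbit}
Let the frames $A^k\in\cM$ all represent the shape $\Gamma$, and let $A^k\to A\in\cM$ in
$L^1_{\rm loc}$. Then $A$ represents $\Gamma$, or $\gamma_A$ is a straight line.
\end{lemma}

\begin{proof}
Let $\gamma$ be an arc length parametrization of $\Gamma$, with unit tangent $T$. The arc
length parametrizations of the $\gamma_{A^k}$ have the form
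\[
 t\mapsto\lambda_kQ_k\big(\gamma(t_k+t/\lambda_k)-\gamma(t_k)\big),
 \qquad\lambda_k>0,\quad Q_k\in\SO(3).
\]
They converge locally uniformly to the arc length parametrization of $\gamma_A$. If
$(t_k,\lambda_k)$ has a limit point in $\R\times(0,\infty)$, the first alternative holds.

Otherwise fix $R>0$. The interval $t_k+[-R,R]/\lambda_k$ lies in $3I_k$ for a dyadic
interval $I_k$ of comparable length, and $I_k$ leaves every finite subset of $V$. Since
$[T]<\infty$, inequality \eqref{eq:boxes} shows that the mean of $|T(z)-T(z')|^2$ over
$3I_k\times3I_k$ tends to $0$. By \eqref{eq:chord}, the limit curve is straight on $[-R,R]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
The statement on finiteness follows from Lemmas~\ref{lem:isotopy} and~\ref{lem:dense}.

Suppose that $\varrho_\cB(\Gamma_0,\Gamma_1)=0$. Then representatives of $\Gamma_1$ converge
in $\cM$ to a representative of $\Gamma_0$. So $E(\Gamma_0)=E(\Gamma_1)$. By
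Lemma~\ref{lem:orbit}, either $\Gamma_0=\Gamma_1$ or $\Gamma_0$ is a line. In the second case
$E(\Gamma_1)=0$, so $\Gamma_1$ is a line as well. Hence $\varrho_\cB$ is an extended metric.

A Cauchy sequence in $\cB$ has a subsequence with summable consecutive distances.
Choosing representatives one after another, we obtain a Cauchy sequence in $\cM$. It
converges by Theorem~\ref{thm:main}(ii), so $\cB$ is complete.

Finally, let $\Gamma_0,\Gamma_1$ have the same nontrivial type. Fix a representative of
$\Gamma_0$ and minimize $\mathcal E$ over the paths from it to any representative of
$\Gamma_1$. Proposition~\ref{prop:direct} gives a limit path $A$ in $\cM$ of length at most
$\varrho_\cB(\Gamma_0,\Gamma_1)$. Its end points lie in one component, so $\gamma_{A(1)}$ is
knotted by Lemma~\ref{lem:isotopy}. By Lemma~\ref{lem:orbit}, $A(1)$ represents $\Gamma_1$.
The projection $\cM\to\cB$ is $1$-Lipschitz, so it maps $A$ to a shortest path.
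\end{proof}

\begin{thebibliography}{99}
\footnotesize
\bibitem{BHM} M.~Bauer, P.~Heslin, C.~Maor, Completeness and geodesic distance properties
for fractional Sobolev metrics on spaces of immersed curves, \emph{J. Geom. Anal.} 34
(2024), Paper No.~214.
\bibitem{BKP} M.~Bauer, B.~Kolev, S.~C.~Preston, Geodesic completeness of the $H^{3/2}$
metric on $\mathrm{Diff}(S^1)$, \emph{Monatsh. Math.} 193 (2020).
\bibitem{BMW} M.~Bauer, C.~Maor, B.~Wirth, Completeness of reparametrization-invariant
Sobolev metrics on the space of surfaces, arXiv:2512.01566.
\bibitem{BA} A.~Beurling, L.~Ahlfors, The boundary correspondence under quasiconformal
mappings, \emph{Acta Math.} 96 (1956).
\bibitem{Bi} C.~J.~Bishop, Weil--Petersson curves, $\beta$-numbers, and minimal surfaces,
\emph{Ann. of Math.} 202 (2025).
\bibitem{Bl12} S.~Blatt, Boundedness and regularizing effects of O'Hara's knot energies,
\emph{J. Knot Theory Ramifications} 21 (2012).
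\bibitem{Bl12b} S.~Blatt, The gradient flow of the M\"obius energy near local minimizers,
\emph{Calc. Var. Partial Differential Equations} 43 (2012).
\bibitem{Bl20} S.~Blatt, The gradient flow of the M\"obius energy: $\varepsilon$-regularity
and consequences, \emph{Anal. PDE} 13 (2020).
\bibitem{Bou} N.~Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 1--3}, Springer, 1989.
\bibitem{BP} M.~Bourdon, H.~Pajot, Cohomologie $\ell_p$ et espaces de Besov,
\emph{J. Reine Angew. Math.} 558 (2003).
\bibitem{BN} H.~Brezis, L.~Nirenberg, Degree theory and BMO, Part I: Compact manifolds
without boundaries, \emph{Selecta Math.} 1 (1995).
\bibitem{Bru} M.~Bruveris, Completeness properties of Sobolev metrics on the space of
curves, \emph{J. Geom. Mech.} 7 (2015).
\bibitem{Cui} G.~Cui, Integrably asymptotic affine homeomorphisms of the circle and
Teichm\"uller spaces, \emph{Sci. China Ser. A} 43 (2000).
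\bibitem{DF} E.~D\"ohrer, N.~Freches, Convergence of gradient flows on knotted curves,
arXiv:2511.07214.
\bibitem{DRS} E.~D\"ohrer, P.~Reiter, H.~Schumacher, On a complete Riemannian metric on the
space of embedded curves, arXiv:2501.16647.
\bibitem{Do} S.~K.~Donaldson, Boundary value problems for Yang--Mills fields,
\emph{J. Geom. Phys.} 8 (1992).
\bibitem{FSSM} N.~Freches, H.~Schumacher, D.~Steenebr\"ugge, H.~von der Mosel, On the
Palais--Smale condition in geometric knot theory, arXiv:2505.02719.
\bibitem{Fr} D.~S.~Freed, The geometry of loop groups, \emph{J. Differential Geom.} 28 (1988).
\bibitem{FHW} M.~H.~Freedman, Z.-X.~He, Z.~Wang, M\"obius energy of knots and unknots,
\emph{Ann. of Math.} 139 (1994).
\bibitem{GR} F.~Gay-Balmaz, T.~S.~Ratiu, The geometry of the universal Teichm\"uller space
and the Euler--Weil--Petersson equation, \emph{Adv. Math.} 279 (2015).
\bibitem{He} Z.-X.~He, The Euler--Lagrange equation and heat flow for the M\"obius energy,
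\emph{Comm. Pure Appl. Math.} 53 (2000).
\bibitem{Hel} F.~H\'elein, \emph{Harmonic Maps, Conservation Laws and Moving Frames},
2nd ed., Cambridge University Press, 2002.
\bibitem{KS} R.~B.~Kusner, J.~M.~Sullivan, M\"obius-invariant knot energies, in
\emph{Ideal Knots}, World Scientific, 1998.
\bibitem{La} S.~Lang, \emph{Fundamentals of Differential Geometry}, Springer, 1999.
\bibitem{LO} R.~Langevin, J.~O'Hara, Conformally invariant energies of knots,
\emph{J. Inst. Math. Jussieu} 4 (2005).
\bibitem{NS} S.~Nag, D.~Sullivan, Teichm\"uller theory and the universal period mapping via
quantum calculus and the $H^{1/2}$ space on the circle, \emph{Osaka J. Math.} 32 (1995).
\bibitem{Ne} T.~Needham, K\"ahler structures on spaces of framed curves,
\emph{Ann. Global Anal. Geom.} 54 (2018).
\bibitem{OH91} J.~O'Hara, Energy of a knot, \emph{Topology} 30 (1991).
\bibitem{OH20} J.~O'Hara, M\"obius invariant metrics on the space of knots,
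\emph{Geom. Dedicata} 209 (2020).
\bibitem{RS} P.~Reiter, H.~Schumacher, Sobolev gradients for the M\"obius energy,
\emph{Arch. Ration. Mech. Anal.} 242 (2021).
\bibitem{SM} E.~Sharon, D.~Mumford, 2D-shape analysis using conformal mapping,
\emph{Int. J. Comput. Vis.} 70 (2006).
\bibitem{Shen} Y.~Shen, Weil--Petersson Teichm\"uller space, \emph{Amer. J. Math.} 140 (2018).
\bibitem{SKJJ} A.~Srivastava, E.~Klassen, S.~H.~Joshi, I.~H.~Jermyn, Shape analysis of elastic
curves in Euclidean spaces, \emph{IEEE Trans. Pattern Anal. Mach. Intell.} 33 (2011).
\bibitem{TT} L.~A.~Takhtajan, L.-P.~Teo, Weil--Petersson metric on the universal
Teichm\"uller space, \emph{Mem. Amer. Math. Soc.} 183 (2006).
\bibitem{WM} H.~Wei, K.~Matsuzaki, Parametrization of the $p$-Weil--Petersson curves:
holomorphic dependence, \emph{J. Geom. Anal.} 33 (2023).
\end{thebibliography}

\end{document}
```

Erratum: a stray line splits one sentence in the proof of Lemma 7.2. That sentence should read: "By \eqref{eq:chordarc}, $\gamma_A$ is bi-Lipschitz, so every uniformly close frame has an injective curve."
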